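\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\uk}{\underline\kappa}
\newcommand{\al}{\alpha}
\newcommand{\mc}{\mathcal}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Permanent decoherence in a phonon gas]{Permanent decoherence in trace norm\\ for an electron weakly coupled to a phonon gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An electron in $\R^d$, $d\ge3$, is prepared in a superposition of two macroscopic wave packets with different momenta and is coupled with strength $\lambda$ to thermal phonons. Adami and Erd\H os showed that, at a fixed kinetic time and against a class of Wigner observables, the interference term is damped exponentially at a rate given by the total cross section. We prove this law in trace norm, for arbitrary $L^2$ envelopes and without their transversality hypothesis. If the cross section is positive and the Hessian of the phonon dispersion relation is invertible almost everywhere, then the convergence as $\lambda\to0$ is uniform over all times $0\le t<\infty$. Thus the lost coherence never returns.
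\end{abstract}

\maketitle

\section{Introduction and result}

A superposition stops producing interference once the environment holds a record of which branch is occupied. The joint evolution is unitary, so the record might later be erased and the interference might come back. A complete account of decoherence should show that no measurement on the particle recovers the lost coherence, however long one waits. We prove this for an electron moving freely in a gas of phonons.

For this model Erd\H os \cite{E} derived the linear Boltzmann equation in the kinetic limit, following the work on random potentials in \cite{S,EY}. Building on his graph expansion, Adami and Erd\H os \cite{AE} identified the decay law of the interference between two wave packets. Their theorem concerns a fixed kinetic time and observables whose symbol is integrable in the spatial frequency. We know of no later strengthening of it. Results valid for all times are available in other settings: for finite-level systems \cite{M}, and for a lattice particle with an internal degree of freedom and a mass that diverges as the coupling vanishes \cite{DF,DK}.

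Let $\ve\in(0,1)$ be the ratio between microscopic and macroscopic scales, and let $\lambda=\sqrt\ve$ be the coupling constant. The electron starts in the superposition of
\begin{equation}\label{packets}
\psi_\pm(x)=\ve^{d/2}f_\pm(\ve x-Q_\pm)\,e^{iP_\pm\cdot x},\qquad \|f_\pm\|_{2}=1,\quad Q_\pm\in\R^d .
\end{equation}
We call a pair of nonzero momenta \emph{admissible} if they are opposite or linearly independent. The case treated in \cite{AE} is $P_\pm=\pm P$ and $Q_\pm=\mp Q$, with $Q$ parallel to $P$ and $f_+=f_-\in H^{3d/2+6}$.

The interference is carried by the non-diagonal component $\gamma_{+-}(t)$ of the reduced density matrix, which evolves from $|\psi_+\rangle\langle\psi_-|$; see \eqref{gamma}. We denote by $\gamma^{\rm free}_{+-}(t)$ the same object for $\lambda=0$. Let $\sigma(q)$ be the total cross section at momentum $q$ and $\Phi(q)$ the second-order self-energy, both defined in \eqref{phisigma}, and set
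\[
z=i\big(\Phi(P_+)-\overline{\Phi(P_-)}\big),\qquad\text{so that}\qquad \operatorname{Re}z=\tfrac12\big(\sigma(P_+)+\sigma(P_-)\big).
\]
For $P_\pm=\pm P$ one has $z=\sigma(P)$. We measure the error in trace norm:
\[
\Delta_\ve(t)=\sup_{Q_+,Q_-\in\R^d}\big\|\gamma_{+-}(t)-e^{-\ve tz}\,\gamma^{\rm free}_{+-}(t)\big\|_1 .
\]

\begin{theorem}\label{main}
Let $d\ge3$ and assume {\rm(A1)} and {\rm(A2)} of Section \ref{sec:ass}. Let $f_\pm\in L^2(\R^d)$ be normalized and let $(P_+,P_-)$ be admissible.
\begin{itemize}
\item[(i)] For every $T<\infty$ we have $\displaystyle\lim_{\ve\to0}\ \sup_{0\le t\le T/\ve}\Delta_\ve(t)=0$.
\item[(ii)] Suppose also that $\operatorname{Re}z>0$, and that the phonon dispersion relation satisfies $\det\nabla^2\omega(k)\ne0$ for almost every $k$. Then
\[
\lim_{\ve\to0}\ \sup_{0\le t<\infty}\Delta_\ve(t)=0 .
\]
\end{itemize}
\end{theorem}

Assumptions (A1) and (A2) follow from those of \cite{AE}, so part (i) contains the main theorem of that paper (Corollary \ref{cor}). Part (ii) does not follow from part (i), because the reduced dynamics is not a semigroup and $\|\gamma_{+-}(t)\|_1$ need not decrease. The uniformity in $Q_\pm$ means that the packets may meet arbitrarily late.

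The condition on $\omega$ in (ii) holds for every real-analytic $\omega$ allowed by (A1), except the constants. For instance, (ii) applies to every admissible pair when $e(p)=p^2/2$, $\omega(k)=c\sqrt{1+k^2}$ with $0<c<1$, and the form factor has no zeros. For constant $\omega$ the phonons do not move, and we prove only (i); the all-time statement is left open in that case. We obtain no rate of convergence.

The proof has two parts. On kinetic times we approximate the state of the whole system in Hilbert space norm by a cascade of Weisskopf--Wigner type \cite{WW}, which is the wave function counterpart of the ladder graphs of \cite{E}. For finite-level systems, a weak coupling limit of the whole state was obtained in \cite{DD}. We truncate the cascade by a smoothing estimate in the sense of Kato \cite{K}, with an exchange term as in \cite{IO}. The idea that such estimates control the Fock space dynamics on the kinetic scale is due to Breteaux and Nier \cite{BN}. The approximation shows that the first scattered phonon lies on an energy shell that identifies the branch, and this gives (i).

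For (ii) we use Cook's method for asymptotic fields, as in \cite{HK}, and we use no information on where the electron goes after kinetic times. Applied to the first phonon alone, the method diverges logarithmically in $d=3$. The new step is to follow the first \emph{two} phonons. The rest of the system depends on them essentially only through their total momentum, which leaves each of them spread over a surface of dimension $d-2$. Whatever the electron does, it is therefore unlikely to be near either phonon. This gives the missing decay.

Sections \ref{sec:not}--\ref{sec:model} contain the notation, the hypotheses and the model, and Section \ref{sec:known} collects standard facts. The cascade is studied in Section \ref{sec:ladder}. Parts (i) and (ii) of the theorem are proved in Sections \ref{sec:kin} and \ref{sec:long}. The estimates on oscillatory integrals and energy shells are proved in the appendix. No result of \cite{AE} or \cite{E} is used in the proofs.

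\section{Notation and conventions}\label{sec:not}

We use the Araki--Woods representation \cite{AW}, in which the thermal state is a Fock vacuum and the absorption of a thermal phonon appears as the creation of a quantum of negative energy. We call both kinds of quanta phonons. They are labelled by $\ka=(k,\varsigma)\in X=\R^d\times\{\pm1\}$, and $d\ka$ includes the sum over $\varsigma$.

Let $\mc F$ be the bosonic Fock space over $\mathfrak h=L^2(X)$, with vacuum $\Omega$ and number operator $N$, and let $\mc H=L^2(\R^d)\otimes\mc F$. For a projection $\Pi$ in $\mathfrak h$, the operator $N_\Pi$ counts the phonons in the range of $\Pi$. For $u\in L^2(X^m)$ and $\uk=(\ka_1,\dots,\ka_m)$ we put
\begin{equation}\label{Im}
I_m(u)=\int u(\uk)\,a^*_{\ka_1}\cdots a^*_{\ka_m}\Omega\,d\uk,\qquad \|I_m(u)\|^2=\sum_{\pi}\langle u,u\circ\pi\rangle\le m!\,\|u\|^2,
\end{equation}
where $\pi$ runs over the permutations of the variables.

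The Fourier transform in $x$ is unitary, and $\langle x\rangle=(1+|x|^2)^{1/2}$. Weak convergence of measures is tested against bounded continuous functions. Constants $C$ and $c$ never depend on $\ve$.

\section{Assumptions}\label{sec:ass}

Let $e$ and $\omega$ be the dispersion relations of the electron and of the phonons, $F$ the form factor, $\beta_0>0$ the inverse temperature and $\mu_0$ the chemical potential. We assume:
\begin{itemize}
\item[(A1)] $e,\omega\in C^{d+3}(\R^d)$ are real and spherically symmetric, their derivatives of orders $2,\dots,d+3$ are bounded, and $\nabla^2e(p)\pm\nabla^2\omega(k)\ge c>0$ for all $p,k$.
\item[(A2)] $\inf_k(\beta_0\omega(k)-\mu_0)>0$, and $F\in C^{d+1}(\R^d)$ is real and even, with $|\nabla^lF(k)|\le C\langle k\rangle^{-2d-12}$ for $l\le d+1$.
\end{itemize}
In particular $\nabla^2e\ge c$. With $\mc N(k)=(e^{\beta_0\omega(k)-\mu_0}-1)^{-1}$, define
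\[
w(\ka)=\varsigma\,\omega(k),\qquad g(\ka)=F(k)\Big(\mc N(k)+\frac{1+\varsigma}2\Big)^{1/2}.
\]
Then $|\nabla^lg|\le C\langle k\rangle^{-d-11}$ for $l\le d+1$.

The energy defect of a collision, the energy shell and the shell measures are
\begin{gather*}
D(q,\ka)=e(q-k)+w(\ka)-e(q),\qquad \Sigma(q)=\{\ka: D(q,\ka)=0\},\\
\nu_{q,E}(d\ka)=2\pi g(\ka)^2\,\delta\big(D(q,\ka)-E\big)\,d\ka,\qquad \nu_q=\nu_{q,0}.
\end{gather*}
Here $\delta(D-E)\,dk$ is surface measure divided by $|\nabla_kD|$ on the regular part of the level set. Finally,
\begin{equation}\label{phisigma}
\sigma(q)=\nu_q(X),\qquad \Phi(q)=-i\int_0^\infty\! ds\int g(\ka)^2e^{-isD(q,\ka)}\,d\ka .
\end{equation}
Both functions are even. They are the quantities $\sigma_q$ and $\Phi_q$ of \cite{AE}.

\begin{lemma}\label{basic}
\begin{itemize}
\item[(a)] Let $b\in C^{d+1}(\R^d)$ be bounded together with its derivatives. Uniformly in $q\in\R^d$ and $s\in\R$,
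\[
\Big|\int g(\ka)^2\,b(q-k)\,e^{-isD(q,\ka)}d\ka\Big|\le C\|b\|_{C^{d+1}}\langle s\rangle^{-d/2}.
\]
The same bound holds for the norm of the operator on $\mathfrak h$ with kernel
\[
g(\ka)g(\ka')\,b(q-k-k')\,e^{-is(e(q-k-k')+w(\ka)+w(\ka'))}.
\]
\item[(b)] The measures $\nu_{q,E}$ have uniformly bounded mass and locally uniformly bounded supports, and they are weakly continuous in $(q,E)$. The function $\Phi$ is bounded and uniformly continuous, and $\operatorname{Im}\Phi=-\sigma/2$.
\item[(c)] The measure $\nu_q$ gives no mass to hyperplanes or to $C^1$ curves. If $(q,q')$ is admissible, then $\nu_q(\Sigma(q'))=0$. If $q\ne0$, then $\nu_q$ gives no mass to spherically symmetric Lebesgue null sets, and $\sigma(q-k)>0$ for $\nu_q$-almost every $\ka$.
\end{itemize}
\end{lemma}

The proof is in Section \ref{sec:app}.

\section{The model}\label{sec:model}

\subsection{Hamiltonian}
Let $H_{\rm e}=e(-i\nabla)$, and let $H_{\rm f}=\int w\,a^*_\ka a_\ka\,d\ka$ and $P_{\rm f}=\int k\,a^*_\ka a_\ka\,d\ka$. The generator of the dynamics on $\mc H$ is
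\begin{equation}\label{H}
H=H_{\rm e}+H_{\rm f}+\lambda\big(a^*(ge^{-ik\cdot x})+a(ge^{-ik\cdot x})\big).
\end{equation}
The total momentum is conserved, and the fiber of $H$ at total momentum $p$ is
\[
H_p=H_{0,p}+\lambda(a^*+a),\qquad H_{0,p}=e(p-P_{\rm f})+H_{\rm f},\qquad a=a(g).
\]
For $\psi\in L^2(\R^d)$ and a bounded family $\Psi_p\in\mc F$ we write
\[
[\psi,\Psi_p]=(2\pi)^{-d/2}\int\widehat\psi(p)\,e^{ix\cdot(p-P_{\rm f})}\Psi_p\,dp\ \in\mc H .
\]
The squared norm of this vector is $\int|\widehat\psi(p)|^2\|\Psi_p\|^2dp$, and functions of the phonon momenta act on it fiber by fiber. Moreover $e^{-itH}(\psi\otimes\Omega)=[\psi,e^{-itH_p}\Omega]$.

\subsection{Time evolution of the electron}
We set
\begin{equation}\label{gamma}
\Psi_\pm(t)=e^{-itH}(\psi_\pm\otimes\Omega),\qquad \gamma_{+-}(t)=\Tr_{\mc F}|\Psi_+(t)\rangle\langle\Psi_-(t)| .
\end{equation}
This is the infinite volume limit of the model of \cite{AE}, where the side $L$ of a box is sent to infinity before $\ve\to0$. Indeed, for fixed $\ve$ and $t$ the Dyson series of the reduced dynamics converges absolutely, uniformly in $L$. By Wick's theorem, its terms involve the field only through the thermal two-point function. With the normalization of $dk$ absorbed into $F$, the limit of that function is
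\[
\int F^2\big((\mc N+1)e^{ik\cdot x-it\omega}+\mc Ne^{-ik\cdot x+it\omega}\big)dk=\int g^2e^{ik\cdot x-itw}\,d\ka,
\]
which is the vacuum two-point function of the field in \eqref{H}.

\subsection{Observables}
Let $W_\gamma$ be the Wigner transform of a trace class operator $\gamma$. As in \cite{AE}, put $\|J\|=\int\sup_v|\widehat J(\xi,v)|\,d\xi$, where the Fourier transform is in the position variable.

\begin{cor}\label{cor}
The following hold as $\ve\to0$, uniformly in $Q_\pm$ and in the range of times given by Theorem \ref{main}.
\begin{itemize}
\item[(a)] $\langle J,W_{\gamma_{+-}(t)}\rangle-e^{-\ve tz}\langle J,W_{\gamma^{\rm free}_{+-}(t)}\rangle\to0$, uniformly for $\|J\|\le1$.
\item[(b)] Let $\gamma(t)$ and $\gamma_{\rm mix}(t)$ be the reduced states that evolve from the superposition $(\psi_++\psi_-)/\sqrt2$ and from the equal mixture of $\psi_+$ and $\psi_-$. Then $\|\gamma(t)-\gamma_{\rm mix}(t)\|_1-e^{-\ve t\operatorname{Re}z}\to0$.
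\end{itemize}
\end{cor}

\begin{proof}
We have $|\langle J,W_\gamma\rangle|\le C\|J\|\,\|\gamma\|_1$, by the Schwarz inequality for rank one operators and by summation in general. This gives (a). For (b), use $\gamma-\gamma_{\rm mix}=\frac12(\gamma_{+-}+\gamma_{+-}^*)$ and $\langle\psi_+,\psi_-\rangle\to0$.
\end{proof}

\section{Known results}\label{sec:known}

Since $\|a(h)\Psi\|\le\|h\|\,\|N^{1/2}\Psi\|$, the Dyson series for $e^{-itH}$ and $e^{-itH_p}$ converge on vectors with finitely many phonons, and these unitary groups preserve the domain of every power of $N$. This justifies the Duhamel and commutator identities below. We also use four elementary facts.

First, by duality with bounded operators,
\begin{equation}\label{ptrace}
\big\|\Tr_{\mc F}|\Psi\rangle\langle\Psi'|\big\|_1\le\|\Psi\|\,\|\Psi'\| .
\end{equation}
Hence it suffices to prove Theorem \ref{main} for $\widehat f_\pm\in C_c^\infty$, which we assume from now on. Then $\widehat\psi_\pm$ is supported in $|p-P_\pm|\le C\ve$, and $|\widehat\psi_\pm|$ does not depend on $Q_\pm$.

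Second, if $\Theta\in(\Pi\mathfrak h)\otimes\mc H$ for a projection $\Pi$, then
\begin{equation}\label{create}
\Big\|\int a^*_\ka\Theta(\ka)\,d\ka\Big\|\le\|(N_\Pi+1)^{1/2}\Theta\| .
\end{equation}
This is dual to the identity $\sum_j\|a(h_j)\Psi\|^2=\|N_\Pi^{1/2}\Psi\|^2$ for an orthonormal basis $(h_j)$ of $\Pi\mathfrak h$.

Third, consider $U(t,s)=e^{itH_{\rm f}}e^{-i(t-s)H}e^{-isH_{\rm f}}$. It is generated by $H_{\rm e}+\lambda(a^*(g_{t,x})+a(g_{t,x}))$, where $g_{t,x}=e^{itw-ik\cdot x}g$. If $\lambda\sup_x\|\Pi g_{t,x}\|\le B(t)$, then for $t\ge s$ and integers $n\ge1$,
\begin{equation}\label{moment}
\|(N_\Pi+1)^nU(t,s)\Psi\|\le C_n\Big(1+\int_s^tB\Big)^{2n}\|(N_\Pi+1)^n\Psi\| .
\end{equation}
Indeed, let $\|\Psi\|=1$ and let $\mc M(t)\ge1$ be the square of the left side. The commutator of the generator with $(N_\Pi+1)^{2n}$ is bounded, as a form, by $C_nB(N_\Pi+1)^{2n-1/2}$. By H\"older's inequality $|\mc M'|\le C_nB\mc M^{1-1/(4n)}$, and \eqref{moment} follows.

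Fourth, if the measures with densities $|u_n|^2$ and $|u_n'|^2$ converge weakly to mutually singular finite measures, then $\langle u_n,u_n'\rangle\to0$. To see this, split the integral with a continuous function that nearly separates the two limits.

\section{Ladder wave functions}\label{sec:ladder}

Given $p\in\R^d$ and $\uk\in X^m$, put
\[
p_j=p-\sum_{l\le j}k_l,\qquad E_j=e(p_j)+\sum_{l\le j}w(\ka_l),\qquad y_j=\frac{E_j-E_{j-1}}\ve=\frac{D(p_{j-1},\ka_j)}\ve .
\]
An \emph{amplitude} of order $m$ is a function
\[
\theta(S;p,\uk)=\sum_nb_n(p,\uk)\,\theta_n(S),\qquad S\in\R^m,
\]
where the $b_n$ are bounded and continuous and $\sum_n\|b_n\|_\infty\|\theta_n\|_2<\infty$. Let $\|\theta\|_*$ be the infimum of this sum over all representations. For fixed $p$ and $\ve$ we define
\[
u[\theta](\uk)=\ve^{-m/2}\prod_{j=1}^mg(\ka_j)\;\widehat\theta(y;p,\uk),\qquad \widehat\theta(y;p,\uk)=\int e^{iS\cdot y}\theta(S;p,\uk)\,dS .
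\]
Let $\mu^p_m(d\uk)=\nu_{p_0}(d\ka_1)\cdots\nu_{p_{m-1}}(d\ka_m)$. We write $N(q)$ for the number of phonons in the set $\{\ka:|D(q,\ka)|\le\sqrt\ve\}$.

\begin{lemma}\label{limit}
We have $\|u[\theta]\|\le C^m\|\theta\|_*$. Suppose that along a sequence $\ve\to0$, $p\to q\ne0$ and $\|\theta^\ve-\theta\|_*\to0$. Then $u=u[\theta^\ve]$ has the following properties.
\begin{itemize}
\item[(a)] The image of $|u|^2d\uk$ under $\uk\mapsto(\uk,y)$ converges weakly to
\[
(2\pi)^{-m}|\widehat\theta(y;q,\uk)|^2\,\mu_m^q(d\uk)\,dy .
\]
\item[(b)] $\lim\|I_m(u)\|^2=\lim\|u\|^2=\iint|\theta(S;q,\uk)|^2\,dS\,\mu_m^q(d\uk)$.
\item[(c)] If $q'_\ve\to q'$ and $(q,q')$ is admissible, then $\|N(q'_\ve)I_m(u)\|\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
By the coarea formula, for bounded continuous $G$,
\[
\int G(\uk,y)\,|u[\theta]|^2d\uk=\int\frac{dy}{(2\pi)^m}\int\nu_{p_0,\ve y_1}(d\ka_1)\cdots\nu_{p_{m-1},\ve y_m}(d\ka_m)\;G\,|\widehat\theta|^2 .
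\]
The bound on $\|u[\theta]\|$ follows from Lemma \ref{basic}(b), applied to each term $b_n\theta_n$. By the same lemma, integrating out $\ka_m,\dots,\ka_1$ in turn preserves boundedness and continuity. Dominated convergence in $y$ then gives (a) for finite sums, and the general case follows by approximation in $\|\cdot\|_*$.

Since shell measures do not charge lines, $\mu_m^q$-almost surely all $p_j$ are nonzero, and each $p_l$ with $l\ge1$ is linearly independent of $q'$ and of every earlier $p_j$. Lemma \ref{basic}(c) gives, almost surely,
\begin{equation}\label{generic}
\ka_l\notin\Sigma(p_j)\quad(j\le l-2),\qquad\qquad \ka_l\notin\Sigma(q')\quad(1\le l\le m).
\end{equation}
Statement (c) follows from the second property, from (a) and from \eqref{Im}.

For (b), let $\pi$ be a permutation other than the identity, and let $j$ be the first index that it moves, so that $l=\pi(j)>j$. For the permuted sequence to lie in the support of $\mu_m^q$, one needs $\ka_l\in\Sigma(p_{j-1})$. This is excluded by \eqref{generic}. Thus $|u|^2$ and $|u\circ\pi|^2$ have mutually singular limits, and $\langle u,u\circ\pi\rangle\to0$. Now use \eqref{Im}, (a) and Plancherel's theorem.
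\end{proof}

The \emph{ladder wave functions} are the solutions of
\begin{equation}\label{ode}
i\partial_tu_m=\big(E_m+\ve\Phi(p_m)\big)u_m+\lambda g(\ka_m)\,u_{m-1},
\end{equation}
with $u_{-1}=0$, $u_0(0)=1$ and $u_m(0)=0$ for $m\ge1$. Solving the equations gives
\begin{gather}
u_m(t)=(-i)^me^{-itE_m}\,u[\theta_m^{\ve t}],\label{um}\\
\theta_m^T={\bf 1}(0<S_1<\dots<S_m<T)\,\exp\Big(-i\sum_{j=0}^m\Phi(p_j)(S_{j+1}-S_j)\Big),\notag
\end{gather}
where $S_0=0$ and $S_{m+1}=T$. Expanding the exponential in its power series shows that $\theta_m^T$ is an amplitude. In the norm $\|\cdot\|_*$ it is continuous in $T$ and locally Lipschitz in $\Phi\in C_b(\R^d)$. The phase $e^{-itE_m}$ is symmetric in the phonon variables, so it does not affect Lemma \ref{limit}.

Let $\mathbb P_q$ be the law of the Markov process that starts at $q$ and jumps from $q'$ to $q'-k$ at rate $\nu_{q'}(d\ka)$. This is the momentum process of the linear Boltzmann equation. Since $2\operatorname{Im}\Phi=-\sigma$, the measure $|\theta_m^T|^2\,dS\,\mu_m^q(d\uk)$ is the law of the jump times and labels on the event that there are exactly $m$ jumps in $[0,T]$.

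We put
\[
\Psi^r_p(t)=\sum_{m=0}^rI_m(u_m(t)).
\]
By passing to subsequences, the conclusions of Lemma \ref{limit} apply uniformly for bounded $\ve t$, for $p$ in a compact set $\mc Q\subset\R^d\setminus\{0\}$, and for $(q,q')$ in compact sets of admissible pairs. In particular, with suprema over $p\in\mc Q$ and $\ve t\le T$,
\begin{equation}\label{norms}
\limsup_{\ve\to0}\,\sup\|\Psi_p^r(t)\|\le1,\qquad \limsup_{\ve\to0}\,\sup\|I_r(u_r(t))\|^2\le\frac{(\|\sigma\|_\infty T)^r}{r!}.
\end{equation}

\section{Kinetic times: approximation in norm}\label{sec:kin}

The following lemma is a version for our model of the mechanism found in \cite{BN}. It gains the square root of the time over the trivial estimate.

\begin{lemma}\label{smooth}
Let $\Theta_s$ be a continuous function with values in the $r$-phonon sector of $\mc F$. For all $p$ and all $t\le T/\ve$,
\[
\Big\|\lambda\int_0^te^{-i(t-s)H_p}a^*\Theta_s\,ds\Big\|\le C(1+T)\,2^r\sup_{s\le t}\|\Theta_s\|,
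\]
where $C$ does not depend on $r$, $p$ or $T$.
\end{lemma}

\begin{proof}
On the sector with $n-1$ phonons, $a\,e^{-isH_{0,p}}a^*$ is a sum of $n$ terms. In one of them the phonon just created is annihilated. In the others an earlier phonon is annihilated. With the remaining variables fixed, these terms are the two objects in Lemma \ref{basic}(a), up to phases. Hence
\[
\|a\,e^{-isH_{0,p}}a^*\|\le Cn\langle s\rangle^{-d/2}\qquad\text{on vectors with at most $n-1$ phonons.}
\]
The right side is integrable in $s$. Let $\Psi(t)=\int_0^te^{-i(t-s)H_{0,p}}(a^*\Theta'_s+\Theta''_s)\,ds$, where $\Theta'$ has at most $n-1$ phonons and $\Theta''$ has at most $n$. The $TT^*$ argument and Young's inequality give
\begin{equation}\label{kato}
\sup_{s\le t}\|\Psi(s)\|+n^{-1/2}\|a\Psi\|_{L^2(0,t)}\le C\big(n^{1/2}\|\Theta'\|_{L^2(0,t)}+\|\Theta''\|_{L^1(0,t)}\big).
\end{equation}

Now expand $\int_0^te^{-i(t-s)H_p}a^*\Theta_s\,ds=\sum_{j\ge0}\Psi^{(j)}(t)$ in its Dyson series, for $t\le t_0$. The term $\Psi^{(j)}$ has at most $n_j=r+j+1$ phonons. Let $\mc E_j(t)$ be the left side of \eqref{kato} for $\Psi^{(j)}$ and $n=n_j$. We claim that $\mc E_j(t)\le A_jt^{j/2}$, with
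\[
A_0=C\sqrt{r+1}\,\|\Theta\|_{L^2(0,t_0)},\qquad A_{j+1}=C\lambda\Big(\frac{n_{j+1}}{j+1}\Big)^{1/2}A_j .
\]
The case $j=0$ is \eqref{kato}. If the claim holds for $j$, then
\[
\|\Psi^{(j)}\|_{L^2(0,t)}+n_j^{-1/2}\|a\Psi^{(j)}\|_{L^1(0,t)}\le\frac{CA_j\,t^{(j+1)/2}}{\sqrt{j+1}} .
\]
For the second term, cut $[0,t]$ at the points $te^{-l/(j+1)}$, $l\ge0$, and use the Schwarz inequality on each piece; the $l$-th piece contributes at most $A_jt^{(j+1)/2}(j+1)^{-1/2}e^{-l/2}$. The claim for $j+1$ follows from \eqref{kato} with $\Theta'=\lambda\Psi^{(j)}$ and $\Theta''=\lambda a\Psi^{(j)}$.

Therefore
\[
A_j\le A_0(C\lambda)^j\binom{r+j+1}{j}^{1/2}\le A_0(C\lambda)^j\,2^{(r+j+1)/2}.
\]
If $t_0=c/\ve$ with $c$ small, the series is bounded by $C2^r\|\Theta\|_{L^2(0,t_0)}\le C2^r\lambda^{-1}\sup\|\Theta_s\|$. For general $t$, divide $[0,t]$ into at most $C(1+T)$ intervals of length at most $t_0$ and use unitarity.
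\end{proof}

\begin{prop}\label{approx}
For every compact $\mc Q\subset\R^d\setminus\{0\}$ and every $T<\infty$,
\[
\lim_{r\to\infty}\ \limsup_{\ve\to0}\ \sup_{p\in\mc Q,\ 0\le t\le T/\ve}\big\|e^{-itH_p}\Omega-\Psi^r_p(t)\big\|=0 .
\]
\end{prop}

\begin{proof}
Fix $r$ and $\delta\in(0,1)$. Mollifying $\Phi$, we obtain $\widetilde\Phi$ with bounded derivatives of all orders and with $\|\widetilde\Phi-\Phi\|_\infty\le\delta$. Let $\widetilde u_m$ and $\widetilde\Psi$ be defined like $u_m$ and $\Psi_p^r$, with $\widetilde\Phi$ in \eqref{ode}. By \eqref{um} and Lemma \ref{limit}, for $m\le r$,
\[
\|\widetilde u_m\|\le C_{r,T},\qquad \|\widetilde u_m-u_m\|\le C_{r,T}\,\delta,
\]
with constants independent of $\delta$. Write $\ell_ju=\int g(\ka_j)u\,d\ka_j$, so that $aI_m(u)=\sum_jI_{m-1}(\ell_ju)$. Then
\begin{align}
(i\partial_t-H_p)\widetilde\Psi={}&\sum_{m<r}I_m\big(\ve\widetilde\Phi(p_m)\widetilde u_m-\lambda\ell_{m+1}\widetilde u_{m+1}\big)-\lambda\sum_{1\le j<m\le r}I_{m-1}(\ell_j\widetilde u_m)\notag\\
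&+\big(\ve\widetilde\Phi(p-P_{\rm f})-\lambda a^*\big)I_r(\widetilde u_r).\label{res}
\end{align}
We estimate the contribution of each group of terms to Duhamel's formula, using
\[
\widetilde u_m(t)=-i\lambda\int_0^te^{-is(E_m+\ve\widetilde\Phi(p_m))}g(\ka_m)\,\widetilde u_{m-1}(t-s)\,ds .
\]
Lemma \ref{basic}(a) applies to $b=e^{-i\ve s\widetilde\Phi}$, uniformly for $\ve s\le T$.

\smallskip
\emph{Step 1: immediate recollisions.} We have
\[
\lambda\ell_{m+1}\widetilde u_{m+1}(t)=-i\ve\int_0^t\Big(\int g^2e^{-isD(p_m,\ka)-i\ve s\widetilde\Phi(p_m-k)}d\ka\Big)e^{-isE_m}\widetilde u_m(t-s)\,ds .
\]
The inner integral is $O(\langle s\rangle^{-d/2})$. For bounded $s$ it converges uniformly to its value at $\ve=0$. Moreover $\|e^{-isE_m}\widetilde u_m(t-s)-\widetilde u_m(t)\|\le C_{r,T}\lambda s$ by \eqref{ode}. Hence the right side is $O(\ve)$ in norm, and it equals $\ve\Phi(p_m)\widetilde u_m(t)+o(\ve)$ uniformly for $\ve^{-1/2}\le t\le T/\ve$. The first sum in \eqref{res} therefore contributes at most $C_{r,T}\delta+o(1)$.

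\smallskip
\emph{Step 2: other recollisions.} For $j<m$ we have $\lambda\ell_j\widetilde u_m(t)=-i\ve\int_0^t\mc T_s\widetilde u_{m-1}(t-s)\,ds$. Here $\mc T_s$ acts from the variable $\ka_j$ to the variable $\ka_m$, and up to a phase it is the operator in Lemma \ref{basic}(a). So $\|\mc T_s\|=O(\langle s\rangle^{-d/2})$.

When the other variables are fixed, the set of $\ka_j$ with $|y_j|\le M$ has $g^2d\ka_j$-measure at most $CM\ve$. By the Schwarz inequality,
\[
\|\mc T_s\widetilde u_{m-1}\|\le C(M\ve)^{1/2}\|\widetilde u_{m-1}\|+C\|{\bf 1}(|y_j|>M)\,\widetilde u_{m-1}\| .
\]
By Lemma \ref{limit}(a), this tends to zero uniformly as $\ve\to0$ and then $M\to\infty$. Thus $\|\lambda\ell_j\widetilde u_m(t)\|=o(\ve)$ by dominated convergence, and the second sum in \eqref{res} contributes $o(1)$.

\smallskip
\emph{Step 3: truncation.} By Lemma \ref{smooth} and \eqref{norms}, the last term of \eqref{res} contributes at most
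\[
C(1+T)\,2^r\Big(\frac{(\|\sigma\|_\infty T)^r}{r!}\Big)^{1/2}+C_{r,T}\delta+o(1).
\]
Let $\ve\to0$, then $\delta\to0$, and then $r\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
By Proposition \ref{approx} and \eqref{ptrace}, we may replace $\Psi_\pm(t)$ by $\Psi_\pm^r=[\psi_\pm,\Psi_p^r(t)]$ with $r$ fixed. The vacuum component of $\Psi^r_\pm$ is $\psi^0_\pm\otimes\Omega$, where
\[
\psi^0_\pm=e^{-itH_{\rm e}-i\ve t\Phi(-i\nabla)}\psi_\pm=e^{-i\ve t\Phi(P_\pm)}e^{-itH_{\rm e}}\psi_\pm+o(1).
\]
Let $\Pi_0$ be the projection onto the kernel of $N(P_+)$. Lemma \ref{limit}(c) gives $\Psi_-^r=\Pi_0\Psi^r_-+o(1)$.

On the support of $\widehat\psi_+$ we have $|D(P_+,\ka_1)|\le\ve|y_1|+C\ve|k_1|$. The variables $y_1$ and $k_1$ are tight by Lemma \ref{limit}(a). Hence the first phonon is counted by $N(P_+)$, up to a vanishing error, and $\Pi_0\Psi^r_+=\psi_+^0\otimes\Omega+o(1)$.

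Since $\Pi_0$ acts only on $\mc F$, we obtain, in trace norm,
\[
\Tr_{\mc F}|\Psi_+^r\rangle\langle\Psi_-^r|=\Tr_{\mc F}|\Pi_0\Psi_+^r\rangle\langle\Psi_-^r|+o(1)=|\psi^0_+\rangle\langle\psi_-^0|+o(1).
\]
All errors are uniform in $Q_\pm$ and in $t\le T/\ve$.
\end{proof}

\section{Times beyond the kinetic scale}\label{sec:long}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
By taking adjoints we may assume $\sigma(P_+)>0$, and by translation invariance we may assume $Q_+=0$. We write $P=P_+$ and fix $\eta\in(0,1)$.

In Steps 1 and 2 we choose cutoffs that depend on $\eta$. Only in Step 6 do we choose a large macroscopic time $T_*$, and then an integer $r\ge2$. It is essential that \emph{the constants $C$ do not depend on $T_*$ or $r$}. The estimates hold for $\ve$ below a threshold that may depend on both. The symbol $o(1)$ refers to $\ve\to0$ with all these parameters fixed, uniformly in $Q_-$ and $t$. We put
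\[
t_*=T_*/\ve,\qquad \Psi_\pm^r=e^{it_*H_{\rm f}}[\psi_\pm,\Psi^r_p(t_*)].
\]

\medskip
\emph{Step 1: cutoffs on the first two phonons.} For $(\ka_1,\ka_2)\in X^2$ let
\[
q_1=P-k_1,\quad q_2=q_1-k_2,\quad Y_1=D(P,\ka_1),\quad Y_2=D(q_1,\ka_2),\quad v_j=\nabla w(\ka_j).
\]
Let $\mc G\subset X^2$ be the open set on which the following conditions hold.
\begin{itemize}
\item[(G1)] $\nabla^2\omega(k_1)$ and $\nabla^2\omega(k_2)$ are invertible, and $\nabla_{k_2}Y_2\ne0$.
\item[(G2)] $q_2$ is linearly independent of $P$, and also of $q_1$.
\item[(G3)] $\nabla_{k_1}Y_1$ is linearly independent of $\nabla e(q_1)-\nabla e(q_2)$, and also of $v_1-v_2$.
\end{itemize}
Condition (G3) says that $k_1\mapsto(Y_1,Y_2)$ has rank two, both at fixed $k_2$ and at fixed $k_1+k_2$.

The set $\mc G$ has full $\mu_2^P$-measure. Indeed, almost everywhere we have $q_1\ne0$, $\nabla_{k_1}Y_1\neq0$ and (G1), by Lemma \ref{basic}(c) and the hypothesis on $\omega$. Given $\ka_1$, a failure of (G2) or (G3) puts one of $q_2$, $\nabla e(q_2)$, $v_2$ on a fixed line. Under (G1) each of these is a local diffeomorphism as a function of $k_2$. So $k_2$ lies on one of countably many $C^1$ curves, which form a null set.

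By the last assertion of Lemma \ref{basic}(c), the process $\mathbb P_P$ almost surely jumps at least twice. Choose $T_0$ and $\chi_0\in C_c(\mc G)$, with $0\le\chi_0\le1$, such that
\[
\mathbb P_P\big(S_2\le T_0,\ \chi_0(\ka_1,\ka_2)=1\big)\ge1-\eta^2 .
\]
Let $T_*\ge T_0+1$, and fix $\chi\in C_c^\infty(\R^2)$ with $\chi(0)=1$. We modify the amplitudes $\theta_m^{T_*}$ in three ways.
\begin{enumerate}
\item Discard $m=0,1$, and multiply the others by $\chi_0(\ka_1,\ka_2){\bf 1}(S_2\le T_0)$.
\item Replace $\Phi(p_0)$ and $\Phi(p_1)$ by $\Phi(P)$ and $\Phi(q_1)$.
\item Multiply $\widehat\theta$ by $\chi(y_1/M,y_2/M)$.
\end{enumerate}
The results are again amplitudes. We measure the changes in the norm
\[
\|\theta\|_P^2=\sum_m\iint|\theta_m(S;P,\uk)|^2\,dS\,\mu_m^P(d\uk).
\]
The first change has norm at most $\eta$, and the second has norm zero.

For the third, translate $(S_1,S_2)$ by $h\in\R^2$, $|h|\le1$. On the common support of the amplitude and its translate, this multiplies the amplitude by $1+O(|h|)$. On the rest of either support, one of $S_1$, $S_2-S_1$, $S_3-S_2$, $T_0-S_2$ is at most $2|h|$. These events have probability $O(|h|)$, because the jump rates are bounded. So the translation changes the amplitudes by at most $C|h|^{1/2}$ in the norm $\|\cdot\|_P$, and this is trivially true for $|h|>1$ as well. The third modification is a convolution in $(S_1,S_2)$ with a Schwartz function of integral one and width $1/M$. It therefore causes a change of norm at most $CM^{-1/2}$, uniformly in $T_*$. We fix $M$ so that this is at most $\eta$.

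Let $\Psi^\flat$ be defined like $\Psi_+^r$, with the modified amplitudes. Lemma \ref{limit}(b) gives
\begin{equation}\label{flat}
\|\Psi^r_+-\Psi^\flat\|\le2\eta+o(1).
\end{equation}

We now separate the first two phonons. For $\Xi:X^2\to\mc H$ put
\[
\mc I\Xi=\int a^*_{\ka_1}a^*_{\ka_2}\Xi(\ka_1,\ka_2)\,d\ka_1d\ka_2 .
\]
Performing the integrals over $S_3,\dots,S_m$ first in \eqref{um}, we find $\Psi^\flat=\mc I\Xi$, where
\begin{align}
\Xi(\ka_1,\ka_2)=-\frac{g(\ka_1)g(\ka_2)\chi_0(\ka_1,\ka_2)}\ve\int_{0<S_1<S_2<T_0}&e^{-iS_1\Phi(P)-i(S_2-S_1)\Phi(q_1)}\notag\\
&\times V(S_2)\big(e^{-i(k_1+k_2)\cdot x}\zeta\big)\,dS .\label{Xi}
\end{align}
Here $\zeta=\zeta_{S,\ka_1,\ka_2}\in L^2(\R^d)$ and the operator $V(S_2):L^2(\R^d)\to\mc H$ are given by
\begin{gather*}
\widehat\zeta(p)=\chi(y_1/M,y_2/M)\,e^{i(S_1y_1+S_2y_2)}\,\widehat\psi_+(p),\\
V(S_2)\psi=e^{it_*H_{\rm f}}\big[e^{-iS_2H_{\rm e}/\ve}\psi,\ \Psi_p^{r-2}(t_*-S_2/\ve)\big].
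\end{gather*}
Note that $V$ does not depend on $\ka_1,\ka_2$.

In \eqref{Xi}, $V$ acts on functions whose momenta are within $C\ve$ of $q_2$. By (G2), these momenta stay in a fixed compact subset of $\R^d\setminus\{0\}$. On such functions $\|V(S_2)\|\le2$ for small $\ve$, by \eqref{norms}. Lemma \ref{limit}(c) and (G2) then give, uniformly in $\ka_1,\ka_2$ and in $|q-q_1|\le C\ve$,
\begin{equation}\label{size}
\|\Xi(\ka_1,\ka_2)\|\le C\ve^{-1},\qquad \|(N(P)+N(q))\,\Xi(\ka_1,\ka_2)\|=o(\ve^{-1}).
\end{equation}
Finally, $\Xi$ vanishes outside a set of the form $\mc S=\operatorname{supp}\chi_0\cap\{|Y_1|+|Y_2|\le C\ve\}$.

\medskip
\emph{Step 2: discretization.} Let $\delta\in(0,1)$. Divide both sheets of $X$ into cubes $\al$ of side $\delta\ve$, with centers $\ka_\al$ such that $k_\al\in\delta\ve\mathbb Z^d$. Choose a real $\varphi\in C_c^\infty((-\frac12,\frac12)^d)$ with $\|\varphi\|_2=1$, at $L^2$ distance at most $\delta$ from the indicator function of the unit cube. On the cube $\al$ put
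\[
h_\al=(\delta\ve)^{-d/2}\varphi\Big(\frac{k-k_\al}{\delta\ve}\Big),
\]
and put $h_\al=0$ elsewhere. These functions are orthonormal. Write $a_\al=a(h_\al)$. Let $\mc A$ be the set of pairs $(\al,\beta)$ such that $\al\times\beta$ meets $\mc S$, and define
\[
\Xi_{\al\beta}=(\delta\ve)^d\,\Xi(\ka_\al,\ka_\beta),\qquad \Xi^\sharp=\sum_{\mc A}h_\al\otimes h_\beta\otimes\Xi_{\al\beta},\qquad \mc I\Xi^\sharp=\sum_{\mc A}a_\al^*a_\beta^*\Xi_{\al\beta}.
\]

The derivatives of $e^{-i(k_1+k_2)\cdot x}\zeta$ in $k_1$ and $k_2$ have norm at most $C/\ve$. The scalar factors in \eqref{Xi} are uniformly continuous. So $\Xi$ varies by at most $\ve^{-1}(C\delta+o(1))$ on each product $\al\times\beta$. By (G3), the union of these products over $\mc A$ has measure at most $C\ve^2$. Hence $\|\Xi-\Xi^\sharp\|\le C\delta+o(1)$, with $C$ independent of $\delta$ and $\varphi$.

On this union, $\ka_1$ lies in the set counted by $N(P)$ and $\ka_2$ lies in the set counted by $N(q_1)$. Applying \eqref{create} twice, we get
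\[
\|\mc I(\Xi-\Xi^\sharp)\|^2\le\int\big\|(N(P)+N(q_1)+2)(\Xi-\Xi^\sharp)(\ka_1,\ka_2)\big\|^2d\ka_1d\ka_2 .
\]
By \eqref{size}, the right side is at most $4\|\Xi-\Xi^\sharp\|^2+o(1)$. We fix $\delta$ and $\varphi$ so that, together with \eqref{flat},
\begin{equation}\label{sharp}
\|\Psi_+^r-\mc I\Xi^\sharp\|\le3\eta+o(1).
\end{equation}
From now on constants may depend on $\delta$ and $\varphi$.

Let $Z$ be the set of first components of the pairs in $\mc A$, and let $Z_\al=\{\beta:(\al,\beta)\in\mc A\}$. Say that a family of cubes has \emph{dimension $n$} if every ball of radius $\varrho\ge\ve$ contains at most $C(\varrho/\ve)^n$ of its centers. For small $\ve$, the products $\al\times\beta$ with $(\al,\beta)\in\mc A$ lie in a fixed compact subset of $\mc G$, and $|Y_1|+|Y_2|\le C\ve$ on them. The implicit function theorem gives the following, with uniform constants.
\begin{itemize}
\item The families $Z$ and $Z_\al$ have dimension $d-1$.
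\item For fixed $\beta$, the family $\{\al:\beta\in Z_\al\}$ has dimension $d-2$.
\item For fixed $K$, the $\al$'s and the $\beta$'s that occur in pairs of $\mc A$ with $k_\al+k_\beta=K$ form families of dimension $d-2$.
\end{itemize}
In particular $|Z|\le C\ve^{1-d}$ and $|\mc A|\le C\ve^{2-2d}$.

Let $N_Z=\sum_{\al\in Z}a^*_\al a_\al$, and define $N_{Z_\al}$ in the same way. These operators commute with, and are bounded by, $N(P)$ and $N(P-k_\al)$ respectively. So \eqref{size} gives
\begin{equation}\label{ket}
\sum_{\mc A}\Big(\|(N_Z+1)\Xi_{\al\beta}\|^2+\|(N_{Z_\al}+1)\Xi_{\al\beta}\|^2\Big)\le C .
\end{equation}
The vector $\Psi_-^r$ has at most $r$ phonons and norm at most $2$. It satisfies
\begin{equation}\label{bra}
\|N_Z\Psi_-^r\|=o(1),\qquad \sum_{\al\in Z}\|(N_{Z_\al}+1)^2\Psi_-^r\|^2\le C\ve^{1-d}.
\end{equation}
The first statement follows from Lemma \ref{limit}(c). For the second, use $(n+1)^4\le1+15r^3n$ for integers $0\le n\le r$, together with $\sum_\al N_{Z_\al}\le C\ve^{2-d}N$. This gives the bound $C\ve^{1-d}+Cr^4\ve^{2-d}$, and the last term is negligible for small $\ve$.

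\medskip
\emph{Step 3: the electron is unlikely to be near either phonon.} For $s\ge t_*$ let
\[
\rho=\rho(s)=\max\Big(\ve,\frac1{\ve s}\Big)\le1,\qquad \fm_\al=\fm_\al(s,x)=\Big\langle\frac{x/s-\nabla w(\ka_\al)}{\rho}\Big\rangle^{-d-1}.
\]
By (G1) and compactness, the cubes under consideration with $|x/s-\nabla w(\ka_\al)|\le\varrho$ have their centers in a bounded number of balls of radius $C\varrho$. Summing over $\varrho=2^j\rho$, we obtain for each of the above families, of dimension $n$,
\begin{equation}\label{count}
\sup_x\sum_\al\fm_\al(s,x)\le C(\rho/\ve)^n .
\end{equation}
We claim that, for \emph{every} operator $W$ on $\mc H$ with $\|W\|\le1$,
\begin{equation}\label{key}
\sum_{\mc A}\big\|(\fm_\al+\fm_\beta)^{1/2}\,W\,\Xi_{\al\beta}\big\|^2\le C\rho^{d-2}.
\end{equation}

The function $\xi\mapsto\ve^{d/2}\widehat\zeta(P+\ve\xi)$ is supported in $\operatorname{supp}\widehat f_+$ and is bounded in $C^{d+1}$, uniformly in $S,\ka_1,\ka_2$. Expand it in a Fourier series on a fixed larger cube. This gives $\zeta=\sum_{n\in\mathbb Z^d}c_n\zeta_n$ with $|c_n|\le C\langle n\rangle^{-d-1}$. The unit vectors $\zeta_n$ do not depend on $S,\ka_1,\ka_2$, and their momenta lie within $C\ve$ of $P$. By \eqref{Xi} and the Schwarz inequality, the $(\al,\beta)$ term of \eqref{key} is at most
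\[
C\ve^{2d-2}\sum_n\langle n\rangle^{-d-1}\int_0^{T_0}\big\|(\fm_\al+\fm_\beta)^{1/2}\,WV(S_2)\,e^{-iK\cdot x}\zeta_n\big\|^2dS_2,
\]
where $K=k_\al+k_\beta$. The vector $WV(S_2)e^{-iK\cdot x}\zeta_n$ has norm at most $2$ and depends on $(\al,\beta)$ only through $K$. We may therefore sum over the pairs with a given $K$ by \eqref{count}, with $n=d-2$. There are $O(\ve^{-d})$ values of $K$. The result is $C\ve^{2d-2}\ve^{-d}(\rho/\ve)^{d-2}=C\rho^{d-2}$, which proves \eqref{key}.

\medskip
\emph{Step 4: coupling to the phonon wave packets.} Put
\[
c_\al(s,x)=\langle g_{s,x},h_\al\rangle=\int g\,h_\al\,e^{ik\cdot x-isw}\,d\ka,\qquad \vartheta(s)=\ve^{d/2}\min\big(1,(\ve^2s)^{-d/2}\big).
\]
For all cubes that occur in $\mc A$ we have
\begin{equation}\label{packet}
|c_\al(s,x)|\le C\vartheta(s)\,\fm_\al(s,x).
\end{equation}
To see this, substitute $k=k_\al+\delta\ve\xi$. The bound $|c_\al|\le C\vartheta$ follows from (G1) and from \eqref{disp} below, with large parameter $\ve^2s$. This proves \eqref{packet} when $R:=|x/s-\nabla w(\ka_\al)|/\rho$ is bounded. When $R$ exceeds a large constant, the gradient of the phase in $\xi$ has size comparable to $R\max(1,\ve^2s)$, and its higher derivatives are $O(\ve^2s)$. Then $d+1$ integrations by parts give \eqref{packet}.

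Define
\[
B(s)=\lambda\,\vartheta(s)\,(\rho/\ve)^{(d-1)/2},\qquad \Lambda(s)=1+\int_{t_*}^sB,\qquad U(s)=U(s,t_*).
\]
By \eqref{count} and \eqref{packet}, the projections onto the modes of $Z$ and of $Z_\al$ satisfy the hypothesis of \eqref{moment} with the function $CB$. So for $Z'\in\{Z,Z_\al\}$ and $n=1,2$,
\begin{equation}\label{grow}
\|(N_{Z'}+1)^nU(s)\Psi\|\le C\Lambda(s)^{2n}\,\|(N_{Z'}+1)^n\Psi\| .
\end{equation}
Since $d\ge3$, we have $B(s)\le1/s$ for $t_*\le s\le\ve^{-2}$, and $B(s)\le\ve^2(\ve^2s)^{-3/2}$ for $s\ge\ve^{-2}$. Hence $\Lambda\le3+\log(1/\rho)$, and
\begin{equation}\label{integrable}
\int_{t_*}^\infty B\Lambda\rho^{1/4}\,ds\le C\int_{t_*}^\infty B\rho^{1/5}\,ds\le C\big(T_*^{-1/5}+\ve^{1/5}\big).
\end{equation}

\medskip
\emph{Step 5: commuting the two phonons through the dynamics.} For a family $\Theta=(\Theta_{\al\beta})_{\mc A}$ in $\mc H$ write $\mc I\Theta=\sum a_\al^*a_\beta^*\Theta_{\al\beta}$. Operators on $\mc H$ act on such families term by term, and we identify $\Xi^\sharp$ with $(\Xi_{\al\beta})$. The commutator of the generator of $U$ with $a^*_\al$ is $\lambda c_\al$. Therefore
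\begin{equation}\label{cook}
U(t)\,\mc I\Theta=\mc I\big(U(t)\Theta\big)-i\int_{t_*}^tU(t,s)\,\mc R_s\big(U(s)\Theta\big)\,ds,
\end{equation}
where $\mc R_s=\mc R'_s+\mc R''_s$ and
\[
\mc R'_s\Theta=\lambda\sum_{\mc A}c_\al\,a_\beta^*\Theta_{\al\beta},\qquad \mc R_s''\Theta=\lambda\sum_{\mc A}c_\beta\,a_\al^*\Theta_{\al\beta}.
\]
We prove two estimates:
\begin{align}
\big\|\mc R_s\big(U(s)\Xi^\sharp\big)\big\|&\le CB\Lambda\rho^{1/4},\label{fwd}\\
\big|\big\langle U(s)\Psi_-^r,\ \mc R_s(W\Xi^\sharp)\big\rangle\big|&\le CB\Lambda\rho^{1/4}.\label{bwd}
\end{align}
In \eqref{bwd}, $W$ is any contraction that preserves the domain of $N$.

For any $\Theta$ we have
\begin{align*}
\|\mc R_s'\Theta\|^2&\le CB^2\sum_{\mc A}\|\fm_\al^{1/2}(N_{Z_\al}+1)^{1/2}\Theta_{\al\beta}\|^2,\\
\|\mc R_s''\Theta\|^2&\le CB^2\sum_{\mc A}\|\fm_\beta^{1/2}(N_{Z}+1)^{1/2}\Theta_{\al\beta}\|^2 .
\end{align*}
For the first bound, apply the Schwarz inequality in $\al\in Z$ at fixed $x$, using \eqref{packet} and \eqref{count}, and then apply \eqref{create} to the sum over $\beta\in Z_\al$. For the second, apply \eqref{create} to the sum over $\al$ first, and then the Schwarz inequality in $\beta\in Z_\al$.

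The weights are at most $1$ and commute with the number operators. Hence
\[
\|\fm^{1/2}(N_{Z'}+1)^{1/2}\Psi\|^2\le\|\fm^{1/2}\Psi\|\,\|(N_{Z'}+1)\Psi\| .
\]
Take $\Theta=U(s)\Xi^\sharp$. By the Schwarz inequality, \eqref{key}, \eqref{ket} and \eqref{grow}, both sums above are at most $C\rho^{(d-2)/2}\Lambda^2$. Since $d\ge3$, this proves \eqref{fwd}.

For \eqref{bwd}, put $\Psi=U(s)\Psi_-^r$ and $\Theta=W\Xi^\sharp$, and write $\langle A\rangle=\langle\Psi,A\Psi\rangle$. We move the creation operators onto $\Psi$. By \eqref{bra} and \eqref{grow} we have $\langle N_Z\rangle\le C\Lambda^2$. So \eqref{count}, \eqref{packet} and \eqref{key} give
\[
|\langle\Psi,\mc R_s''\Theta\rangle|\le\lambda\langle N_Z\rangle^{1/2}\Big(\sum_{\al\in Z}\Big\|\sum_{\beta\in Z_\al}c_\beta\Theta_{\al\beta}\Big\|^2\Big)^{1/2}\le CB\Lambda\rho^{(d-2)/2}.
\]
For the other term, \eqref{packet} and \eqref{key} give
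\begin{align*}
|\langle\Psi,\mc R'_s\Theta\rangle|&\le C\lambda\vartheta\sum_{\mc A}\|\fm_\al^{1/2}a_\beta\Psi\|\,\|\fm_\al^{1/2}\Theta_{\al\beta}\|\\
&\le C\lambda\vartheta\,\rho^{(d-2)/2}\Big(\sum_{\al\in Z}\langle\fm_\al N_{Z_\al}\rangle\Big)^{1/2}.
\end{align*}
By H\"older's inequality, \eqref{count}, \eqref{bra} and \eqref{grow},
\begin{align*}
\sum_{\al\in Z}\langle\fm_\al N_{Z_\al}\rangle&\le\Big(\sum_{\al\in Z}\langle\fm_\al\rangle\Big)^{3/4}\Big(\sum_{\al\in Z}\langle N_{Z_\al}^4\rangle\Big)^{1/4}\\
&\le C(\rho/\ve)^{d-1}\rho^{-(d-1)/4}\Lambda^2 .
\end{align*}
Thus $|\langle\Psi,\mc R_s'\Theta\rangle|\le CB\Lambda\rho^{(3d-7)/8}$. Since $(3d-7)/8\ge1/4$, this proves \eqref{bwd}.

\medskip
\emph{Step 6: conclusion.} Let $t\ge t_*$, and let $\mc O$ be an operator on $L^2(\R^d)$ with $\|\mc O\|\le1$. It commutes with $\mc I$. Put $\Theta=U(t)^*\mc O\,U(t)\,\Xi^\sharp$. Applying \eqref{cook} to $\Xi^\sharp$ and then to $\Theta$, we obtain
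\begin{align*}
\big|\langle U(t)\Psi_-^r,\mc O\,U(t)\,\mc I\Xi^\sharp\rangle\big|\le{}&|\langle\Psi_-^r,\mc I\Theta\rangle|+2\int_{t_*}^t\big\|\mc R_s(U(s)\Xi^\sharp)\big\|\,ds\\
&+\int_{t_*}^t\big|\langle U(s)\Psi_-^r,\mc R_s(U(s)\Theta)\rangle\big|\,ds .
\end{align*}
The first term on the right is $o(1)$. Indeed, $\sum_{\mc A}\|\Theta_{\al\beta}\|^2\le C$ by \eqref{ket}, while \eqref{bra} gives
\[
\sum_{\mc A}\|a_\beta a_\al\Psi_-^r\|^2\le r\,\|N_Z^{1/2}\Psi_-^r\|^2=o(1).
\]
By \eqref{fwd}, \eqref{bwd} and \eqref{integrable}, the two integrals together are at most $CT_*^{-1/5}+o(1)$, uniformly in $t$ and $\mc O$.

Since $C$ does not depend on $T_*$ or $r$, we can now choose $T_*$ so large that $CT_*^{-1/5}\le\eta$ and $e^{-T_*\operatorname{Re}z}\le\eta$. By Proposition \ref{approx} we then choose $r$ such that
\[
\|e^{it_*H_{\rm f}}\Psi_\pm(t_*)-\Psi_\pm^r\|\le\eta+o(1).
\]
We have $e^{itH_{\rm f}}\Psi_\pm(t)=U(t)\,e^{it_*H_{\rm f}}\Psi_\pm(t_*)$, and $\mc O$ commutes with $H_{\rm f}$. Together with \eqref{sharp}, this gives
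\[
|\Tr\,\mc O\gamma_{+-}(t)|=|\langle\Psi_-(t),\mc O\Psi_+(t)\rangle|\le10\eta+o(1).
\]
Taking the supremum over $\mc O$, we find $\sup_{t\ge t_*}\Delta_\ve(t)\le11\eta+o(1)$. The times $t\le t_*$ are covered by part (i). Since $\eta$ was arbitrary, the theorem follows.
\end{proof}

\section{Appendix}\label{sec:app}

We begin with a standard differencing argument for oscillatory integrals; compare \cite{Ho}. Let $\mc U\subset\R^d$ be open and convex. Let $\phi\in C^{d+3}(\mc U)$ be real, with bounded derivatives of orders $2,\dots,d+3$ and with $|\nabla\phi(k)-\nabla\phi(k')|\ge c|k-k'|$.

For $h\neq0$, the function $|h|^{-1}(\phi(k+h)-\phi(k))$ has a gradient of length at least $c$ and bounded derivatives of orders $1,\dots,d+2$. So $d+1$ integrations by parts give
\begin{equation}\label{ibp}
\Big|\int e^{is(\phi(k+h)-\phi(k))}G(k)\,dk\Big|\le C\langle sh\rangle^{-d-1}\|G\|_{W^{d+1,1}}
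\end{equation}
for $G$ supported in $\mc U\cap(\mc U-h)$. Taking $G=b(\cdot+h)\overline b$ and integrating in $h$, we obtain, for $b$ supported in $\mc U$,
\begin{equation}\label{disp}
\Big|\int e^{is\phi}b\,dk\Big|\le C|s|^{-d/2}\|b\|_{H^{d+1}} .
\end{equation}
The constants do not change if a linear function is added to $\phi$.

\begin{proof}[Proof of Lemma \ref{basic}]
(a) For $|s|\le1$ both bounds are trivial. For $|s|\ge1$ the first follows from \eqref{disp} with $\phi=D(q,\cdot)$, by (A1).

For the second, remove the unimodular factors containing $w$ and the bounded factor $g(\ka')$, and call the resulting operator $\mc T$. By \eqref{ibp} with $\phi=e$, the kernel of $\mc T^*\mc T$ is bounded by $C\|b\|^2_{C^{d+1}}\langle s(k'-k'')\rangle^{-d-1}$. Schur's test gives $\|\mc T\|^2\le C\|b\|_{C^{d+1}}^2|s|^{-d}$.

\smallskip
(b) On each sheet of $X$, the function $D(q,\cdot)$ is uniformly convex with bounded Hessian. Its level set at height $h>0$ above the minimum is a strictly convex hypersurface of diameter $O(h^{1/2})$, on which $|\nabla_kD|\ge ch^{1/2}$. The mass of this level set is thus $O(h^{(d-2)/2})$, which vanishes as $h\to0$. For $h>0$ the measure depends continuously on $(q,E)$ by the implicit function theorem. This proves the weak continuity, and the supports are clearly locally bounded.

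Let $\mc K_q(s)=\int g^2e^{-isD(q,\ka)}d\ka$. Fourier inversion gives
\[
\nu_{q,E}(X)=\int_\R e^{isE}\mc K_q(s)\,ds .
\]
By (a), this is uniformly bounded, and so is $\Phi$. At $E=0$ the formula reads $\sigma=-2\operatorname{Im}\Phi$. Uniform continuity of $\Phi$ follows from (a) and the bound $|\nabla_q\mc K_q(s)|\le C|s|$.

\smallskip
(c) A hyperplane meets a strictly convex hypersurface either transversally or in a single point, so hyperplanes are null. Curves are null because $d-1\ge2$.

Spherical symmetry and the convexity of $e$ give
\begin{equation}\label{normal}
\nabla_kD(q,\ka)=c_1k-c_2q,
\end{equation}
where $c_1$ and $c_2$ are scalars depending on $q$ and $\ka$, and $c_2>0$.

Suppose that $q$ and $q'$ are linearly independent. The plane that they span lies in a hyperplane, so it is null. Outside this plane, the gradients \eqref{normal} for $q$ and $q'$ are linearly independent. The two shells therefore meet there in codimension two, and $\nu_q(\Sigma(q'))=0$.

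If $q'=-q\ne0$, then on $\Sigma(q)\cap\Sigma(q')$ we have $e(q-k)=e(q+k)$. This means $k\cdot q=0$, which again defines a null set.

Now let $q\ne0$. Away from the line $\R q$, the normal \eqref{normal} is not parallel to $k$, so $|k|$ is a submersion on the shell. Hence spherically symmetric Lebesgue null sets are $\nu_q$-null.

Finally, for $\nu_q$-almost every $\ka$ we have $D(q,\ka)=0$, $F(k)\ne0$ and $k\notin\R q$. The reverse collision $\ka'=(-k,-\varsigma)$ then satisfies $D(q-k,\ka')=0$. Moreover $g(\ka')\ne0$, because $F$ is even and $\mc N>0$. The gradient of $D(q-k,\cdot)$ at $\ka'$ is $\varsigma\nabla\omega(k)-\nabla e(q)$, which is nonzero. Therefore $\sigma(q-k)>0$.
\end{proof}

\end{document}
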